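\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fK}{\mathfrak K}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\scp}[2]{\langle #1 , #2 \rangle}
\newcommand{\proj}[1]{| #1 \rangle\langle #1 |}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Mean-field derivation of the Landau--Pekar equations\\ with optimal rate for all square integrable data}
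\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $N$ bosons evolving under the Fr\"ohlich Hamiltonian with mean-field scaling and no ultraviolet cutoff. We prove that the Landau--Pekar equations approximate the one-particle reduced density matrices up to the initial error and a term of order $1/N$. The condensate wave function and the classical field are only assumed to be square integrable, and no condition is imposed on the energy of the many-body state. The rate $1/N$ is attained by every Pekar product state. For the same classical data we obtain the Bogoliubov approximation in norm, with the optimal rate $N^{-1/2}$.
\end{abstract}

\section{Introduction}

A system of $N$ bosons and a quantized phonon field has the state space
\begin{align}
\cH^{(N)}=L^2_s(\R^{3N})\otimes\mathcal F_s ,
\end{align}
with $L^2_s$ the permutation symmetric wave functions and $\mathcal F_s$ the bosonic Fock space over $L^2(\R^3)$. In the mean-field Fr\"ohlich model, a state $\Psi_N$ evolves into $\Psi_{N,t}=e^{-itH_N^{\rm F}}\Psi_N$, where
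\begin{align}\label{eq:H}
H_N^{\rm F}=H_N^0+\frac1{\sqrt N}\sum_{j=1}^N\int\frac{d^3k}{|k|}\big(e^{ikx_j}a_k+e^{-ikx_j}a_k^*\big),\qquad
H_N^0=-\sum_{j=1}^N\Delta_j+\cN .
\end{align}
Here $[a_k,a_l^*]=\delta(k-l)$ and $\cN=\int d^3k\,a_k^*a_k$. As $|k|^{-1}\notin L^2(\R^3)$, the sum is taken in the sense of quadratic forms \cite{LY,GW}. We have put the coupling constant equal to one. Any other fixed value only changes the constants below.

For large $N$ one expects the evolution to preserve, approximately, the family of Pekar product states
\begin{align}\label{eq:Pekar}
\psi^{\otimes N}\otimes W(\sqrt N\varphi)\Omega,\qquad W(f)=\exp\big(a^*(f)-a(f)\big),
\end{align}
where $\Omega$ is the vacuum. The parameters $(\psi,\varphi)$ should move according to the Landau--Pekar equations \cite{LP}
\begin{align}\label{eq:LP}
i\partial_t\psi_t=(-\Delta+\Phi_t)\psi_t,\qquad i\partial_t\varphi_t=\varphi_t+\sigma_t,
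\end{align}
with potential and source
\begin{align}\label{eq:Phi}
\Phi_t(x)=2\Re\int\frac{d^3k}{|k|}\,e^{ikx}\varphi_t(k),\qquad
\sigma_t(k)=\frac1{|k|}\int d^3x\,e^{-ikx}|\psi_t(x)|^2 .
\end{align}
The state \eqref{eq:Pekar} makes sense for all $\psi,\varphi\in L^2(\R^3)$. We show that the approximation is valid in this generality, with an error of order $1/N$ in the reduced density matrices, and that this order is exact.

The first derivation of \eqref{eq:LP} in this limit is due to Leopold, Mitrouskas and Seiringer \cite{LMS}. Their main theorem requires $(\psi,\varphi)\in H^2\times L^2_1$, where $L^2_m=L^2(\R^3,(1+k^2)^md^3k)$, and an initial state whose energy per particle is bounded and has small variance. For Pekar states they obtain the trace norm error $N^{-1/4}e^{C(1+|t|)^3}$. Leopold \cite{L} replaced the variance condition by smallness of the kinetic energy outside the condensate. For data in $H^3\times L^2_2$ he proved the rate $N^{-1}$ for the fraction of excitations, $N^{-1/2}$ for the density matrix (in a Sobolev trace norm), and $N^{-1/8}$ for the Bogoliubov approximation in norm, with constants bounded by $e^{C(1+|t|)^9}$. Gautier \cite{G} used Wigner measures to treat general states of bounded energy per particle, without a rate. He also showed that \eqref{eq:LP} is globally well-posed in $L^2\times L^2$. We are not aware of an earlier quantitative result covering the whole energy space $H^1\times L^2$, or of any derivation below it.

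The rates obtained here are the ones known for more regular interactions. For the Nelson model with ultraviolet cutoff we refer to \cite{FLMP}, and for the rate $1/N$ in the Hartree limit to \cite{ES,CLS,CLL}. The renormalized Nelson model, which is more singular than \eqref{eq:H}, is treated with slower rates in \cite{FLLM}.

Like \cite{LMS,L}, we count the excitations around the Pekar state, following \cite{P,RS,LPi}. The obstacle is the coupling of excited particles to phonons of high momentum. In \cite{LMS,L} it is controlled by the kinetic energy, and this is the source of the regularity and energy assumptions. We use oscillations in time instead. In the interaction picture, the integral of the form factor over a time interval of length $h$ is a bounded one-particle operator of norm $O(h^{3/4})$. Since $3/4>1/2$, Duhamel's formula can be treated as a Young integral \cite{Y}, for which we use a dyadic form of the sewing lemma \cite{Gu1,FP}. This view of dispersive equations goes back to Gubinelli \cite{Gu2} and Chouk and Gubinelli \cite{CG}; see \cite{BG} for unbounded generators on scales of spaces. We apply it to the commutators of the many-body propagator with the annihilation operator and with one-particle operators. (For bounded pair potentials, commutator bounds were used to derive a mean-field limit in \cite{ES}.) The key point is that these two commutators obey a closed system of inequalities, uniformly in $N$ and in the ultraviolet cutoff.

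Section \ref{sec:results} contains the results and Section \ref{sec:prelim} the notation and tools. In Section \ref{sec:proof} the main theorem is reduced to three lemmas. These lemmas and the other results are proved in Sections \ref{sec:Gamma}--\ref{sec:rest}. The facts we need about \eqref{eq:LP} are collected in Appendix \ref{app}.

\section{Main results}\label{sec:results}

For a normalized $\Psi\in\mathcal D(\cN^{1/2})\subset\cH^{(N)}$, let $\gamma_\Psi$ be the operator on $L^2(\R^3)$ obtained from $\proj\Psi$ by tracing out the phonons and all particles but one, and let
\[
\varphi_\Psi(k)=N^{-1/2}\scp{\Psi}{a_k\Psi}
\]
be the mean phonon field. Given $\psi,\varphi\in L^2(\R^3)$ with $\norm\psi=1$, we set $q^\psi=1-\proj\psi$ and define the number of excitations
\begin{align}
\cN_{\psi,\varphi}=\sum_{j=1}^Nq_j^\psi+W(\sqrt N\varphi)\,\cN\,W^*(\sqrt N\varphi).
\end{align}
The distance from $\Psi$ to the state \eqref{eq:Pekar} is measured by
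\begin{align}
\beta^a&=\scp\Psi{q_1^\psi\Psi},\qquad \beta^b=N^{-1}\norm{\cN^{1/2}W^*(\sqrt N\varphi)\Psi}^2,\qquad\beta=\beta^a+\beta^b,\\
d&=\Tr\big|\gamma_\Psi-\proj\psi\big|+\norm{\varphi_\Psi-\varphi}+\beta^b .
\end{align}
Thus $\beta=N^{-1}\scp\Psi{\cN_{\psi,\varphi}\Psi}$. By \cite[Lemma 4.2]{LMS} and the Cauchy--Schwarz inequality,
\begin{align}\label{eq:compare}
\beta^a\le\Tr\big|\gamma_\Psi-\proj\psi\big|\le4\sqrt{\beta^a},\qquad\norm{\varphi_\Psi-\varphi}\le\sqrt{\beta^b}.
\end{align}
We write $\beta(t)$, $d(t)$, etc., for these quantities evaluated at $(\Psi_{N,t},\psi_t,\varphi_t)$. The classical solution enters our bounds only through
\begin{align}\label{eq:theta}
\theta(t)=|t|\sup_{|s|\le|t|}\big(1+\norm{\varphi_s}\big)^{1/3}.
\end{align}

\begin{proposition}\label{prop:LP}
Let $\psi,\varphi\in L^2(\R^3)$ with $\norm\psi=1$. Then \eqref{eq:LP} has a unique mild solution in $C(\R;L^2\times L^2)$ with initial datum $(\psi,\varphi)$ and first component in $L^8_{\rm loc}(\R;L^{12/5})$. It satisfies $\norm{\psi_t}=1$ and, with a universal constant $C$,
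\begin{align}
\theta(t)&\le C(1+\norm\varphi)^{1/3}|t|+C|t|^{3/2},\label{eq:theta1}\\
\theta(t)&\le C(1+\norm\varphi+\norm{\nabla\psi})^{1/3}|t|\qquad\text{if }\psi\in H^1(\R^3).\label{eq:theta2}
\end{align}
\end{proposition}

Global well-posedness is known from \cite{FG} in $H^1\times L^2$ and from \cite{G} in $L^2\times L^2$. We include a proof in Appendix \ref{app} because we need quantitative bounds that are uniform in a cutoff. From now on $(\psi_t,\varphi_t)$ denotes this solution.

\begin{theorem}\label{thm:main}
There is a universal constant $C$ such that the following holds. Let $\psi,\varphi\in L^2(\R^3)$ with $\norm\psi=1$, let $N\ge1$, and let $\Psi_N\in\mathcal D(\cN^{1/2})$ be normalized. Then, for all $t\in\R$,
\begin{align}
\beta(t)&\le Ce^{C\theta(t)}\big(\beta(0)+N^{-1}\big),\label{eq:main1}\\
d(t)&\le Ce^{C\theta(t)}\big(d(0)+N^{-1}\big).\label{eq:main2}
\end{align}
If $n\in\mathbb N$ and $\Psi_N\in\mathcal D(\cN^{n/2})$, then also
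\begin{align}\label{eq:main3}
\norm{(\cN_{\psi_t,\varphi_t}+1)^{n/2}\Psi_{N,t}}\le C_ne^{C_n\theta(t)}\norm{(\cN_{\psi,\varphi}+1)^{n/2}\Psi_N},
\end{align}
where $C_n$ depends only on $n$.
\end{theorem}

\begin{remark}
The assumption $\Psi_N\in\mathcal D(\cN^{1/2})$ just says that $\beta(0)$ and $d(0)$ are finite. By \eqref{eq:compare} and \eqref{eq:theta2}, the bound \eqref{eq:main1} implies both estimates of \cite[Theorem 2.1]{LMS} without the energy variance, with $N^{-1}$ in place of $N^{-1/2}$, and with $Ce^{C|t|}$ in place of $e^{C(1+|t|)^3}$.
\end{remark}

\begin{remark}
The bound \eqref{eq:main2} avoids the square root in \eqref{eq:compare}. For the Pekar state \eqref{eq:Pekar} we have $d(0)=0$, and hence
\begin{align}\label{eq:Pekar-rate}
\Tr\big|\gamma_{\Psi_{N,t}}-\proj{\psi_t}\big|\le Ce^{C\theta(t)}N^{-1}.
\end{align}
The phonon density matrix, with kernel $N^{-1}\scp{\Psi_{N,t}}{a_l^*a_k\Psi_{N,t}}$, converges at the same rate. Indeed, its trace norm distance from $\proj{\varphi_t}$ is at most $\beta^b(t)+2\norm{\varphi_t}\norm{\varphi_{\Psi_{N,t}}-\varphi_t}$.
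\end{remark}

Our second theorem approximates the wave function itself. We describe the excited particles by a second Fock space, with operators $b$, $b^*$ and number operator $\cN_b$, as in \cite{LNSS,LNS,FLMP,L}. Let $\mathcal G_t=\mathcal F_s(\{\psi_t\}^\perp)\otimes\mathcal F_s\subset\mathcal F_s\otimes\mathcal F_s$, and define $J_t:\mathcal G_t\to\cH^{(N)}$ by
\begin{align}\label{eq:J}
J_t\chi=e^{iN\mu(t)}W(\sqrt N\varphi_t)\sum_{l=0}^N\frac{b^*(\psi_t)^{N-l}}{\sqrt{(N-l)!}}\chi^{(l)},\qquad\mu(t)=\int_0^t\Re\scp{\varphi_s}{\sigma_s}\,ds .
\end{align}
Here $\chi^{(l)}$ is the component with $\cN_b=l$. A superscript $\Lambda$ will indicate that $|k|^{-1}$ has been replaced by $|k|^{-1}\mathbf 1_{|k|\le\Lambda}$ in \eqref{eq:H} and \eqref{eq:Phi}, with the initial data unchanged. Let $\mathbb U^\Lambda(t):\mathcal G_0\to\mathcal F_s\otimes\mathcal F_s$ be the evolution from time $0$ to time $t$ generated by the Bogoliubov Hamiltonian
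\begin{align}\label{eq:Bog}
\int d^3x\,b_x^*(-\Delta+\Phi^\Lambda_t)b_x+\cN+\Big(\int_{|k|\le\Lambda}\frac{d^3k}{|k|}\,b^*\big(q^{\psi_t^\Lambda}e^{-ik\,\cdot}\psi_t^\Lambda\big)(a_k^*+a_{-k})+{\rm h.c.}\Big).
\end{align}
It is independent of $N$, and its precise definition is \eqref{eq:UBdef}.

\begin{theorem}\label{thm:norm}
Let $\psi,\varphi\in L^2(\R^3)$ with $\norm\psi=1$. As $\Lambda\to\infty$, the operators $\mathbb U^\Lambda(t)$ converge strongly to an isometry $\mathbb U(t):\mathcal G_0\to\mathcal G_t$. There is a universal constant $C$ such that, for all $N\ge1$, $t\in\R$ and $\chi\in\mathcal G_0$,
\begin{align}\label{eq:norm}
\norm{e^{-itH_N^{\rm F}}J_0\chi-J_t\mathbb U(t)\chi}\le Ce^{C\theta(t)}N^{-1/2}\norm{(\cN_b+\cN+1)^{3/2}\chi}.
\end{align}
\end{theorem}

There is no classical datum for which the powers of $N$ in these theorems can be improved.

\begin{proposition}\label{prop:sharp}
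Let $\psi,\varphi\in L^2(\R^3)$ with $\norm\psi=1$, and put $\kappa=\frac43(2\pi)^{3/2}$.
\begin{enumerate}
\item[(i)] For the initial state \eqref{eq:Pekar}, both $N|t|^{-3/2}\beta^a(t)$ and $N|t|^{-3/2}\beta^b(t)$ converge to $\kappa$ as $t\to0$, uniformly in $N\ge1$. In particular, the left side of \eqref{eq:Pekar-rate} is at least $\frac\kappa2|t|^{3/2}N^{-1}$ for all small $|t|$ and all $N$.
\item[(ii)] Let $\chi=b^*(\phi)\Omega\otimes\Omega$, with $\phi\perp\psi$ normalized. Then there are $c,t_0>0$ such that the left side of \eqref{eq:norm} is at least $c|t|^{3/4}N^{-1/2}$ for all $|t|\le t_0$ and all $N$.
\end{enumerate}
\end{proposition}

Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, Theorem \ref{thm:norm} in Section \ref{sec:norm}, and Proposition \ref{prop:sharp} in Section \ref{sec:sharp}.

\begin{remark}
The bound \eqref{eq:Pekar-rate} tends to zero up to times $c\log N$ for data in $H^1\times L^2$, and up to times $c(\log N)^{2/3}$ for general data. We do not know whether these time scales are optimal. We also do not treat the Sobolev trace norm of \cite{L}, which may be infinite under our assumptions.
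\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and basic estimates}

Let $\fh$ and $\fk$ be the copies of $L^2(\R^3)$ that describe one particle and one phonon. It is convenient to drop the symmetry constraint and work on $\cH=\fh^{\otimes N}\otimes\mathcal F_s$. For the initial condensate wave function $\psi$ we put $p=\proj\psi$, $q=1-p$ and
\begin{align}
\cM=1+\cN+\sum_{j=1}^Nq_j,\qquad\norm\xi_m=\norm{\cM^{m/2}\xi}\quad(m\in\mathbb Z).
\end{align}
The corresponding Hilbert spaces are denoted by $\cH_m$, and their intersection by $\cH_\infty$. We write $\norm A_{m\to l}$ for the norm of an operator from $\cH_m$ to $\cH_l$, so that $\norm{A^*}_{-l\to-m}=\norm A_{m\to l}$. Identities between unbounded operators are understood on $\cH_\infty$. The same notation is used on $\fK\otimes\cH$, where $\fK$ is an auxiliary separable Hilbert space. An operator acts as the identity on every tensor factor on which it has not been defined, and reorderings of the factors are suppressed.

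We regard $(a\xi)(k)=a_k\xi$ as a single operator from $\cH_1$ to $\fk\otimes\cH$. Its adjoint is $a^*\xi=\int d^3k\,a_k^*\xi(k)$, and $a^*a=\cN$. By a \emph{one-particle operator} we mean a bounded operator
\[
O:\fK\otimes\fh\to\fK'\otimes\fh
\]
with arbitrary auxiliary spaces $\fK,\fK'$. It acts on the $j$th particle as $O_j:\fK\otimes\cH\to\fK'\otimes\cH$, and $O_j$ commutes with $a$ and $a^*$. We set
\begin{align}
S(O)=N^{-1/2}\sum_{j=1}^NO_j .
\end{align}

Let $\Gamma:\fh\to\fk\otimes\fh$ be bounded. Its partial expectation $\scp\psi{\Gamma\psi}$ is a vector in $\fk$, and we define $\Gamma^\circ\phi=\Gamma\phi-\scp\psi{\Gamma\psi}\otimes\phi$. Then $p\Gamma^\circ p=0$ and $\norm{\Gamma^\circ}\le2\norm\Gamma$. The interaction with form factor $\Gamma$ is
\begin{align}
X(\Gamma)=a^*S(\Gamma)+S(\Gamma)^*a .
\end{align}
It satisfies
\begin{align}\label{eq:algebra}
[a,X(\Gamma)]=S(\Gamma),\qquad[O_j,X(\Gamma)]=N^{-1/2}\big(a^*[O,\Gamma]_j+[O,\Gamma^*]_j\,a\big).
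\end{align}
Here
\[
[O,\Gamma]=(1_\fk\otimes O)(1_\fK\otimes\Gamma)-(1_{\fK'}\otimes\Gamma)O,\qquad
[O,\Gamma^*]=O(1_\fK\otimes\Gamma^*)-(1_{\fK'}\otimes\Gamma^*)(1_\fk\otimes O)
\]
are again one-particle operators, of norm at most $2\norm O\norm\Gamma$. This closure property is the reason for allowing auxiliary spaces.

Constants $C,c>0$ may depend on the indices $m,n$ of the norms. Unless indicated otherwise, they depend on nothing else.

\begin{lemma}\label{lem:basic}
For $m\in\mathbb Z$ and every one-particle operator $O$,
\begin{gather}
\sum_j\norm{q_j\xi}_m^2\le\norm\xi_{m+1}^2,\qquad\Big\|\sum_jq_j\xi_j\Big\|_m^2\le\sum_j\norm{\xi_j}_{m+1}^2,\label{eq:q}\\
\norm a_{m+1\to m}+\norm{a^*}_{m+1\to m}\le C,\qquad\norm{O_j}_{m\to m}\le C\norm O,\label{eq:aO}\\
\norm{S(O)}_{m+1\to m}\le C\norm O\qquad\text{if }pOp=0.\label{eq:S}
\end{gather}
For $m\ge0$ we have in addition
\begin{align}\label{eq:raise}
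\norm\xi_{m+1}^2\le\norm\xi_m^2+2^m\norm{a\xi}_m^2+\sum_j\norm{q_j\xi}_m^2 .
\end{align}
\end{lemma}

\begin{proof}
The first bound in \eqref{eq:q} holds because $q_j$ commutes with $\cM$ and $\sum_jq_j\le\cM$. The second is its dual. Next, $\norm{a\xi}_m^2=\scp\xi{\cN(\cM-1)^m\xi}$, and $\cM/2\le\cM-1\le\cM$ on the range of $\cN$. This gives \eqref{eq:raise} and the bounds on $a$ and $a^*$. The operator $O_j$ commutes with $\cM-q_j$, which commutes with $\cM$ and lies between $\cM/2$ and $\cM$. This proves \eqref{eq:aO}. Finally, if $pOp=0$ then $O=Oq+qOp$. Applying the two bounds in \eqref{eq:q} to these two terms gives \eqref{eq:S}.
\end{proof}

\subsection{Ultraviolet cutoff and fluctuation dynamics}

Let $\Lambda<\infty$, and define the bounded operator $G^\Lambda:\fh\to\fk\otimes\fh$ by
\[
(G^\Lambda\phi)(k,x)=|k|^{-1}\mathbf 1_{|k|\le\Lambda}e^{-ikx}\phi(x).
\]
Let $u^\Lambda(t)$ be the unitary evolution generated by $-\Delta+\Phi_t^\Lambda$, so that $\psi^\Lambda_t=u^\Lambda(t)\psi$. We remove the mean-field motion by setting
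\begin{align}\label{eq:U}
\cT^\Lambda_t=e^{iN\mu^\Lambda(t)}u^\Lambda(t)^{\otimes N}\otimes W(\sqrt N\varphi_t^\Lambda)e^{-it\cN},\qquad
U^\Lambda(t,s)=(\cT_t^\Lambda)^*e^{-i(t-s)H_N^\Lambda}\cT_s^\Lambda .
\end{align}
The same formulas define $\cT_t^\infty$ and $U^\infty(t,s)$, with $H_N^\infty=H_N^{\rm F}$. Note that $\cT_0^\Lambda=W(\sqrt N\varphi)$ for all $\Lambda$.

As in \cite{LY} and \cite[Appendix A]{LMS}, we can write
\[
H_N^{\rm F}-H_N^\Lambda=N^{-1/2}\sum_j[\nabla_j,a^*(f_{x_j})+a(f_{x_j})],\qquad f_x(k)=ik|k|^{-3}e^{-ikx}\mathbf 1_{|k|>\Lambda}.
\]
Since $\norm{f_x}^2=4\pi/\Lambda$, this gives $\pm(H_N^{\rm F}-H_N^\Lambda)\le C_N\Lambda^{-1/2}(H_N^0+1)$. The form norms of $H_N^0$ and $H_N^{\rm F}$ are equivalent, so $H_N^\Lambda\to H_N^{\rm F}$ in the norm resolvent sense. The classical objects converge by Lemma \ref{lem:classical}. Hence, for fixed $N$,
\begin{align}\label{eq:strong}
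U^\Lambda(t,s)\to U^\infty(t,s)\quad\text{strongly as }\Lambda\to\infty .
\end{align}

\medskip
\noindent\textbf{Convention.} Fix $t_*>0$ and let $R=\sup_{|s|\le t_*}(1+\norm{\varphi_s^\infty})$. In the rest of the paper, apart from the appendix, all times lie in $[-t_*,t_*]$. The cutoff is finite, and so large that $1+\norm{\varphi_s^\Lambda}\le2R$ on this interval. We omit the superscript $\Lambda$ except when removing the cutoff.
\medskip

Put $v(t)=e^{-it\Delta}u(t)$ and
\begin{align}\label{eq:g}
g^0(t)=e^{it}e^{-it\Delta}Ge^{it\Delta},\qquad g(t)=\big(v(t)^*g^0(t)v(t)\big)^\circ .
\end{align}

\begin{lemma}\label{lem:generator}
The unitary propagator $U(t,s)$ is bounded and jointly strongly continuous on every $\cH_m$, with bounds that may depend on $N,\Lambda,t_*$. On $\cH_\infty$ it satisfies
\begin{align}\label{eq:generator}
i\partial_tU(t,s)=X(g(t))U(t,s),\qquad i\partial_sU(t,s)=-U(t,s)X(g(s)).
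\end{align}
\end{lemma}

\begin{proof}
The generators $X(g(t))$ and $X(g^0(t))$ are strongly continuous, are bounded by a multiple of $(\cN+1)^{1/2}$, and change $\cN$ by one. Their Dyson series therefore converge in every $\cH_m$ on vectors with finitely many phonons, and define unitary propagators. Gr\"onwall's lemma applied to $\norm\cdot_m^2$ gives the bounds on $\cH_m$.

The propagator of $X(g^0(t))$ is $e^{itH_N^0}e^{-i(t-s)H_N^\Lambda}e^{-isH_N^0}$. Moreover, $e^{itH_N^0}\cT_t=e^{iN\mu(t)}v(t)^{\otimes N}\otimes W_t$ with $W_t=W(\sqrt Ne^{it}\varphi_t)$. This operator preserves $\cH_\infty$ and is differentiable there. By \eqref{eq:LP} and the Weyl relations,
\begin{align*}
W_t^*X(g^0(t))W_t&=X(g^0(t))+\sum_j\big(e^{-it\Delta}\Phi_te^{it\Delta}\big)_j,\\
-iW_t^*\partial_tW_t&=-\sqrt N\big(a^*(e^{it}\sigma_t)+a(e^{it}\sigma_t)\big)-N\Re\scp{\varphi_t}{\sigma_t}.
\end{align*}
The last terms in these lines are cancelled by the derivatives of $v(t)^{\otimes N}$ and $e^{iN\mu(t)}$, respectively. Since $e^{it}\sigma_t=\scp\psi{v(t)^*g^0(t)v(t)\psi}$, what remains after conjugation with $v(t)^{\otimes N}$ is $X(g(t))$.
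\end{proof}

\subsection{Dyadic expansion of time integrals}

For a parameter $\lambda>0$, to be fixed in Lemma \ref{lem:Gamma}, we write
\begin{align}
\tau_{s,t}=(\lambda|t-s|)^{3/4}.
\end{align}
Intervals $[s,t]$ are oriented, and $t<s$ is allowed. The dyadic subintervals of $[s,t]$ are $[s,t]$ itself and all intervals obtained from it by repeated halving. For such an interval $I=[r_0,r_2]$ with midpoint $r_1$, we put $\tau_I=\tau_{r_0,r_1}=\tau_{r_1,r_2}$. Then
\begin{align}\label{eq:sum}
\sum_I\tau_I^2=\tau_{s,t}^2\sum_{n\ge0}2^n2^{-3(n+1)/2}\le2\tau_{s,t}^2 .
\end{align}

\begin{lemma}\label{lem:sew}
Let $f$ be a continuous function on $[s,t]^2$ with values in a Banach space, and let $\delta_If=\int_{r_1}^{r_2}(f(r_1,r)-f(r_0,r))\,dr$. Then, summing generation by generation,
\begin{align}\label{eq:sew}
\zeta:=\int_s^tf(r,r)\,dr=\int_s^tf(s,r)\,dr+\sum_I\delta_If .
\end{align}
Suppose that the Banach space is $\fK\otimes\cH_{m+l}$ with $l\ge0$, and that $\delta_If=E_I+E_I'$ with $\norm{E_I}_m\le A\tau_I^2$ and $\norm{E_I'}_{m-l}\le A'\tau_I^2$. Then
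\begin{align}\label{eq:sew2}
\norm\zeta_m\le\Big\|\int_s^tf(s,r)\,dr\Big\|_m+2A\tau_{s,t}^2+\tau_{s,t}\big(2A'\norm\zeta_{m+l}\big)^{1/2}.
\end{align}
\end{lemma}

\begin{proof}
Let $[r]_n$ be the initial point of the dyadic interval of generation $n$ that contains $r$. By uniform continuity, $\zeta_n=\int_s^tf([r]_n,r)\,dr$ converges to $\zeta$. The difference $\zeta_{n+1}-\zeta_n$ is the sum of $\delta_If$ over generation $n$, which proves \eqref{eq:sew}.

Now write $\zeta=\zeta'+\zeta''$ with $\zeta''=\sum_IE_I'$. Taking the scalar product with $\cM^m\zeta$ gives
\[
\norm\zeta_m^2\le\norm\zeta_m\norm{\zeta'}_m+\norm\zeta_{m+l}\norm{\zeta''}_{m-l}.
\]
Hence $\norm\zeta_m\le\norm{\zeta'}_m+(\norm\zeta_{m+l}\norm{\zeta''}_{m-l})^{1/2}$, and \eqref{eq:sew2} follows from \eqref{eq:sum}.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

The theorem rests on three estimates for short time intervals, each uniform in $N$ and $\Lambda$. The first concerns the strong integral
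\begin{align}
\Gamma_{s,t}=\int_s^tg(r)\,dr:\ \fh\to\fk\otimes\fh,\qquad\text{which satisfies}\quad p\Gamma_{s,t}p=0 .
\end{align}

\begin{lemma}\label{lem:Gamma}
There is a universal $C_0\ge1$ such that, with $\lambda=C_0R^{1/3}$,
\begin{align}\label{eq:Gamma}
\norm{\Gamma_{s,t}}\le\tau_{s,t}\qquad\text{whenever }\tau_{s,t}\le1 .
\end{align}
\end{lemma}

We keep this value of $\lambda$ from now on. The second estimate is the central one.

\begin{lemma}\label{lem:key}
For every integer $n\ge1$ there are $C,\varepsilon_n>0$, depending only on $n$, such that $\tau_{s,t}\le\varepsilon_n$ implies
\begin{align}
\norm{U(t,s)}_{m\to m}&\le C&&(|m|\le n),\label{eq:keyU}\\
\norm{[a,U(t,s)]}_{m+1\to m}&\le C\tau_{s,t}&&(-n\le m<n),\label{eq:keya}\\
\norm{[O_j,U(t,s)]}_{m+1\to m}&\le CN^{-1/2}\tau_{s,t}\norm O&&(-n\le m<n),\label{eq:keyO}
\end{align}
for all $j$ and all one-particle operators $O$.
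\end{lemma}

Since $U(t,s)^*=U(s,t)$ and the range $-n\le m<n$ is invariant under $m\mapsto-m-1$, the bound \eqref{eq:keya} also holds for $a^*$, with the same constant. Summing \eqref{eq:keyO} over $j$ gives
\begin{align}\label{eq:keyS}
\norm{[S(O),U(t,s)]}_{m+1\to m}\le C\tau_{s,t}\norm O .
\end{align}

For the third estimate, let $\chi\in\cH_1\cap\cH^{(N)}$ be normalized and put
\begin{align}
y(\chi)=\Tr|\gamma_\chi-p|+\norm{\varphi_\chi}+N^{-1}\norm\chi_1^2 .
\end{align}

\begin{lemma}\label{lem:mean}
There are universal $C,\varepsilon>0$ such that $y(U(t,s)\chi)\le Cy(\chi)$ whenever $\tau_{s,t}\le\varepsilon$.
\end{lemma}

The three lemmas are proved in Sections \ref{sec:Gamma}, \ref{sec:key} and \ref{sec:mean}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $t\ne0$ and take $t_*=|t|$, so that $\lambda|t|=C_0\theta(t)$. Put $\chi=W^*(\sqrt N\varphi)\Psi_N$ and $\chi^\Lambda_t=U^\Lambda(t,0)\chi$. We split $[0,t]$ into at most $1+C\theta(t)$ intervals on which Lemmas \ref{lem:key} and \ref{lem:mean} apply. Iterating the lemmas gives, for all large $\Lambda$,
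\begin{align}\label{eq:iterated}
\norm{\chi_t^\Lambda}_n\le C_ne^{C_n\theta(t)}\norm\chi_n,\qquad y(\chi_t^\Lambda)\le Ce^{C\theta(t)}y(\chi).
\end{align}
By \eqref{eq:strong}, $\chi_t^\Lambda\to\chi_t^\infty$ in $\cH$. The norms $\norm\cdot_n$ are lower semicontinuous on $\cH$. For normalized $\xi,\xi'$ we also have
\begin{align}\label{eq:cont}
\Tr|\gamma_\xi-\gamma_{\xi'}|+\norm{\varphi_\xi-\varphi_{\xi'}}\le C\norm{\xi-\xi'}\big(\norm\xi_1+\norm{\xi'}_1\big).
\end{align}
Therefore \eqref{eq:iterated} holds for $\Lambda=\infty$ as well.

It remains to undo the transformation, now with $\Lambda=\infty$. We have $\Psi_{N,t}=\cT_t\chi_t$, and
\[
\cT_t\cM\cT_t^*=\cN_{\psi_t,\varphi_t}+1,\qquad\gamma_{\Psi_{N,t}}=u(t)\gamma_{\chi_t}u(t)^*,\qquad\varphi_{\Psi_{N,t}}-\varphi_t=e^{-it}\varphi_{\chi_t}.
\]
Thus the first bound in \eqref{eq:iterated} is \eqref{eq:main3}, and its case $n=1$ gives \eqref{eq:main1}. Moreover, $y(\chi_t)=d(t)+\beta^a(t)+N^{-1}$. Since $\beta^a(0)\le d(0)$, the second bound gives \eqref{eq:main2}.
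\end{proof}

\section{Bound on $\norm{\Gamma_{s,t}}$}\label{sec:Gamma}

At a fixed time, $\norm{g^0(t)}=(4\pi\Lambda)^{1/2}$ diverges with the cutoff. However, the amplitude for a particle of momentum $P$ to emit a phonon of momentum $k$ oscillates with frequency $1+(P-k)^2-P^2$. This frequency is small only on a thin set of $k$, whatever the value of $P$. The uniformity in $P$ is what lets us dispense with the kinetic energy.

\begin{proof}[Proof of Lemma \ref{lem:Gamma}]
Let $\Gamma^0_{s,t}=\int_s^tg^0(r)\,dr$ and $h=|t-s|$. In polar coordinates $k=\varrho\omega$, the Jacobian cancels the factor $|k|^{-2}$. Plancherel's theorem gives
\begin{align}\label{eq:Plancherel}
\norm{\Gamma^0_{s,t}\phi}^2=\int d^3P\,|\widehat\phi(P)|^2\int_{\mathbb S^2}d\omega\int_0^\Lambda d\varrho\,\Big|\int_s^te^{ir\Theta}dr\Big|^2,\qquad\Theta=\varrho^2-2\varrho\,P\cdot\omega+1 .
\end{align}
As a function of $\varrho$, $\Theta$ is a monic quadratic polynomial. Completing the square shows that $\{\varrho\in\R:|\Theta|\le e\}$ has measure at most $2\sqrt{2e}$ for every $e>0$. By the layer cake formula,
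\[
\int_0^\infty d\varrho\,\min\{h^2,4\Theta^{-2}\}\le\int_0^{h^2}4w^{-1/4}\,dw=\frac{16}3h^{3/2}.
\]
Consequently
\begin{align}\label{eq:free}
\norm{\Gamma^0_{s,t}}^2\le\frac{64\pi}3h^{3/2}.
\end{align}

Next let $\widetilde\Gamma_{s,t}=\int_s^tv(r)^*g^0(r)v(r)\,dr$, so that $\Gamma_{s,t}=\widetilde\Gamma_{s,t}^\circ$. By Lemma \ref{lem:classical}, $\norm{v(r)-v(r')}\le CR|r-r'|^{3/4}$ for $|r-r'|\le h_0:=cR^{-4/3}$. Suppose that $h\le h_0$, and apply \eqref{eq:sew} to $f(r',r)=v(r')^*g^0(r)v(r')\phi$ with $\norm\phi=1$. Here
\[
\norm{\delta_If}\le2\norm{v(r_1)-v(r_0)}\norm{\Gamma^0_{r_1,r_2}}\le CR|r_1-r_0|^{3/2}.
\]
Summing as in \eqref{eq:sum}, we find
\begin{align}\label{eq:Gamma-exp}
\norm{\widetilde\Gamma_{s,t}-v(s)^*\Gamma^0_{s,t}v(s)}\le CRh^{3/2}\qquad(h\le h_0),
\end{align}
and hence $\norm{\widetilde\Gamma_{s,t}}\le Ch^{3/4}$. If $h>h_0$, we split $[s,t]$ into at most $2h/h_0$ intervals of length at most $h_0$, which gives $\norm{\widetilde\Gamma_{s,t}}\le Chh_0^{-1/4}\le CR^{1/3}h$. Since $R\ge1$, in both cases
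\[
\norm{\Gamma_{s,t}}\le2\norm{\widetilde\Gamma_{s,t}}\le C(R^{1/3}h)^{3/4}\qquad\text{if }R^{1/3}h\le1 .
\]
This is \eqref{eq:Gamma} for a sufficiently large $C_0$.
\end{proof}

\section{Proof of Lemma \ref{lem:key} (commutators with $U(t,s)$)}\label{sec:key}

We argue by induction on the length of the time interval. Let $K\ge1$ be a constant to be chosen. For $h>0$, let $\mathsf P(h)$ be the statement that
\begin{align}\label{eq:hyp}
\norm{[a,U(t,s)]}_{m+1\to m}\le K\tau_{s,t},\qquad\norm{[O_j,U(t,s)]}_{m+1\to m}\le KN^{-1/2}\tau_{s,t}\norm O
\end{align}
for all $|t-s|\le h$, all $-n\le m<n$, all $j$, and all one-particle operators $O$. As noted after Lemma \ref{lem:key}, it includes the corresponding bounds for $a^*$ and $S(O)$. In this section $C$ depends only on $n$, and in particular not on $K$.

For $A=a$ or $A=O_j$, Lemma \ref{lem:generator} gives
\begin{align}\label{eq:Duhamel}
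[A,U(t,s)]=-i\int_s^tU(t,r)\,[A,X(g(r))]\,U(r,s)\,dr .
\end{align}
By \eqref{eq:algebra} and Lemmas \ref{lem:basic} and \ref{lem:generator}, the left sides of \eqref{eq:hyp} are at most $C_{N,\Lambda,t_*}|t-s|$ when $\norm O\le1$. Hence $\mathsf P(h)$ holds for sufficiently small $h$. We will show that, for a suitable $K$ depending only on $n$,
\begin{align}\label{eq:step}
\mathsf P(h/2)\ \text{ and }\ K(\lambda h)^{3/4}\le1\quad\Longrightarrow\quad\mathsf P(h).
\end{align}

Assume the left side of \eqref{eq:step}, and let $|t-s|\le h$. We write $\tau=\tau_{s,t}$, so that $K\tau\le1$. For a dyadic subinterval $I$ of $[s,t]$ we abbreviate $U_I=U(r_1,r_0)$ and $\Gamma_I=\Gamma_{r_1,r_2}$. Applying \eqref{eq:sew} to $f(r',r)=-iU(t,r')[A,X(g(r))]U(r',s)\xi$, with $\xi\in\cH_\infty$, turns \eqref{eq:Duhamel} into
\begin{align}\label{eq:expansion}
[A,U(t,s)]=-iU(t,s)[A,X(\Gamma_{s,t})]-i\sum_IU(t,r_1)\,\big[[A,X(\Gamma_I)],U_I\big]\,U(r_0,s).
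\end{align}
Since $|r_1-r_0|\le h/2$, the bounds \eqref{eq:hyp} apply to every $U_I$.

\medskip
\noindent\textbf{The propagator.} Let $U=U(r',r)$ with $|r'-r|\le h/2$, and let $0\le m<n$. We apply \eqref{eq:raise} to $U\xi$ and commute $a$ and $q_j$ through $U$. The sum over $j$ is compensated by the factor $N^{-1/2}$ in \eqref{eq:hyp}, and we get
\[
\norm{U\xi}_{m+1}\le C\big(\norm U_{m\to m}+K\tau_{r,r'}\big)\norm\xi_{m+1}\le C\big(\norm U_{m\to m}+1\big)\norm\xi_{m+1}.
\]
Starting from $\norm U_{0\to0}=1$, this bounds $\norm U_{m\to m}$ for $0\le m\le n$. By duality, and by composing two such propagators,
\begin{align}\label{eq:Ubound}
\norm{U(r',r)}_{m\to m}\le C\qquad\text{for }|r'-r|\le h,\ |m|\le n .
\end{align}

\noindent\textbf{The commutator with $a$.} Let $-n\le m<n$. Here $[a,X(\Gamma)]=S(\Gamma)$. From \eqref{eq:S}, \eqref{eq:Gamma} and \eqref{eq:hyp},
\[
\norm{S(\Gamma_{s,t})}_{m+1\to m}\le C\tau,\qquad\norm{[S(\Gamma_I),U_I]}_{m+1\to m}\le K\tau_I^2 .
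\]
Inserting this in \eqref{eq:expansion} and using \eqref{eq:Ubound} and \eqref{eq:sum}, we obtain
\begin{align}\label{eq:a-improved}
\norm{[a,U(t,s)]}_{m+1\to m}\le C\tau+CK\tau^2\le C\tau .
\end{align}

\noindent\textbf{The commutator with $O_j$.} Let $\norm O=1$. Since $O^*$ is also a one-particle operator, duality allows us to assume $0\le m<n$. By \eqref{eq:algebra} and \eqref{eq:aO},
\begin{align}\label{eq:O-first}
\norm{[O_j,X(\Gamma_{s,t})]}_{m+1\to m}\le CN^{-1/2}\tau .
\end{align}
Put $B=[O,\Gamma_I]$ and $B'=[O,\Gamma_I^*]$. Both have norm at most $2\tau_I$. The Leibniz rule gives $[[O_j,X(\Gamma_I)],U_I]=L_I+L_I'$, where
\begin{align*}
L_I&=N^{-1/2}\big([a^*,U_I]B_j+B'_j[a,U_I]\big),\\
L_I'&=N^{-1/2}\big(a^*[B_j,U_I]+[B'_j,U_I]\,a\big).
\end{align*}
We use \eqref{eq:hyp} with the indices $m$ and $m-1\ge-n$, together with \eqref{eq:aO}, to get
\begin{align}\label{eq:L}
\norm{L_I}_{m+1\to m}\le CKN^{-1/2}\tau_I^2,\qquad\norm{L_I'}_{m+1\to m-1}\le CKN^{-1}\tau_I^2 .
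\end{align}
The term $L_I'$ loses one index too many, because the field is unbounded. In return it carries an extra factor $N^{-1/2}$. We trade one for the other by means of the trivial bound
\[
\norm{[O_j,U(t,s)]}_{m+1\to m+1}\le C,
\]
which follows from \eqref{eq:aO} and \eqref{eq:Ubound}. Indeed, \eqref{eq:sew2} with $l=1$, applied to \eqref{eq:expansion} on a vector with $\norm\xi_{m+1}=1$, yields
\begin{align}\label{eq:O-improved}
\norm{[O_j,U(t,s)]}_{m+1\to m}\le CN^{-1/2}\big(\tau+K\tau^2+\sqrt K\,\tau\big)\le C\sqrt K\,N^{-1/2}\tau .
\end{align}

\noindent\textbf{Conclusion.} Choose $K$ such that $C\sqrt K\le K$ for the constants in \eqref{eq:a-improved} and \eqref{eq:O-improved}. Then \eqref{eq:step} holds. Starting from a sufficiently small dyadic fraction of $h$, we conclude that $\mathsf P(h)$ and \eqref{eq:Ubound} hold when $(\lambda h)^{3/4}=K^{-1}$. This proves the lemma with $\varepsilon_n=K^{-1}$. \hfill$\square$

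\medskip
For later use, take $n=2$ and $m=1$ in the above bounds on the sum in \eqref{eq:expansion}. They show that, for $\tau_{s,t}\le\varepsilon_2$,
\begin{align}\label{eq:first-order}
\norm{[A,U(t,s)]+iU(t,s)[A,X(\Gamma_{s,t})]}_{2\to0}\le C\tau_{s,t}^2\qquad\text{for }A=a\text{ and }A=\sqrt Nq_1 .
\end{align}

\section{Remaining proofs}\label{sec:rest}

\subsection{Proof of Lemma \ref{lem:mean}}\label{sec:mean}

By density and \eqref{eq:cont} we may assume $\chi\in\cH_\infty$. Let $\tau_{s,t}\le\varepsilon\le\varepsilon_1$. For $r\in[s,t]$ put
\[
\chi_r=U(r,s)\chi,\qquad\nu_r=\gamma_{\chi_r}-p,\qquad\eta_r=\varphi_{\chi_r},\qquad z_r=(\nu_r,\eta_r).
\]
We use the norm $|(\nu,\eta)|=\Tr|\nu|+\norm\eta$ and write $e=N^{-1}\norm\chi_1^2$. By \eqref{eq:keyU}, $N^{-1}\norm{\chi_r}_1^2\le Ce$. It therefore suffices to prove $|z_t|\le C(|z_s|+e)$.

The point is that $z$ solves a linear equation up to terms of size $e$. For bounded $B:\fh\to\fk\otimes\fh$, let
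\begin{align}\label{eq:F}
F_r(B)=N^{-1}\scp{\chi_r}{a^*S(B)\chi_r}=\big\langle\eta_r,\scp\psi{B\psi}\big\rangle+N^{-1}\scp{\chi_r}{a^*S(B^\circ)\chi_r}.
\end{align}
From \eqref{eq:generator}, \eqref{eq:algebra} and $pg(r)p=0$ we obtain, for bounded self-adjoint $O$ on $\fh$,
\begin{align}\label{eq:linear}
\partial_r\eta_r=-i\Tr_\fh\big(g(r)\nu_r\big),\qquad\partial_r\Tr(O\nu_r)=2\Im F_r\big([O,g(r)]\big).
\end{align}
The partial trace is a vector in $\fk$, and $\norm{\Tr_\fh(B\nu)}\le\norm B\Tr|\nu|$. As $\Lambda<\infty$, the path $z$ is Lipschitz continuous. Hence
\[
Z=\sup_{r\ne r'\in[s,t]}\frac{|z_{r'}-z_r|}{\tau_{r,r'}}<\infty .
\]

For $A=a^*S(B^\circ)$, Lemma \ref{lem:basic} gives $\norm A_{1\to-1}\le C\norm B$. The Leibniz rule, \eqref{eq:keya} for $a^*$, and \eqref{eq:keyS} give $\norm{[A,U(r',r)]}_{1\to-1}\le C\norm B\tau_{r,r'}$. Since
\[
\scp{\chi_{r'}}{A\chi_{r'}}-\scp{\chi_r}{A\chi_r}=\scp{\chi_{r'}}{[A,U(r',r)]\chi_r},
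\]
it follows from \eqref{eq:F} that
\begin{align}
|F_r(B)|\le C\norm B(|z_r|+e),\qquad|F_{r'}(B)-F_r(B)|\le C\norm B(Z+e)\tau_{r,r'}.
\end{align}
We now integrate \eqref{eq:linear} over a subinterval $[s',t']$ of $[s,t]$. We apply \eqref{eq:sew} to $f(r',r)=\Tr_\fh(g(r)\nu_{r'})$ and to $f(r',r)=F_{r'}([O,g(r)])$, and use \eqref{eq:Gamma} and \eqref{eq:sum}. After taking the supremum over $\norm O\le1$, we arrive at
\[
|z_{t'}-z_{s'}|\le C\tau_{s',t'}(|z_{s'}|+e)+C\tau_{s',t'}^2(Z+e).
\]
Since $|z_{s'}|\le|z_s|+\varepsilon Z$, this implies $Z\le C(|z_s|+e)+C\varepsilon Z$. For small $\varepsilon$ the last term can be absorbed, and so $|z_t|\le|z_s|+\varepsilon Z\le C(|z_s|+e)$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:norm}}\label{sec:norm}

Let $\Pi$ be the projection onto $\{\cN_b\le N\}$ in $\mathcal G_0$. We identify $\Pi\mathcal G_0$ with $\cH^{(N)}$ through the unitary map $W^*(\sqrt N\varphi)J_0$. Then $\sum_jq_j$ becomes $\cN_b$, and $\sum_j(|\phi\rangle\langle\psi|)_j$ becomes $b^*(\phi)(N-\cN_b)^{1/2}$ for $\phi\perp\psi$; see \cite{LNSS}. We extend $U(t,s)$ by the identity, and $X(\Gamma)$ by zero, to all of $\mathcal G_0$. The norms $\norm\cdot_m$ are extended by $\cM=1+\cN+\cN_b$. Lemma \ref{lem:sew} and \eqref{eq:keyU} remain valid on this scale.

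For $\Gamma=g(r)$ or $\Gamma=\Gamma_{r,r'}$, write $(\Gamma\phi)(k)=\Gamma(k)\phi$ and define
\[
Y(\Gamma)=\int d^3k\,\Big(b^*\big(q\Gamma(k)\psi\big)a_k^*+b^*\big(q\Gamma(k)^*\psi\big)a_k\Big),\qquad X^{\rm B}(\Gamma)=Y(\Gamma)+Y(\Gamma)^* .
\]
The first term of $Y(\Gamma)$ creates a pair with wave function $q\Gamma\psi\in\fk\otimes\fh$. The second is the second quantization of the operator $f\mapsto q\Gamma^*(f\otimes\psi)$ from $\fk$ to $q\fh$. Both the wave function and the operator have norm at most $\norm\Gamma$. Therefore $Y(\Gamma)$, its adjoint and $X^{\rm B}(\Gamma)$ are bounded by $C\norm\Gamma$ in every norm $\norm\cdot_{m+2\to m}$.

The decomposition $\Gamma=q\Gamma p+p\Gamma q+q\Gamma q$ gives $D(\Gamma):=X(\Gamma)-X^{\rm B}(\Gamma)=D_3(\Gamma)+D_4(\Gamma)$, with
\[
D_3(\Gamma)=X(q\Gamma q),\qquad D_4(\Gamma)=Y(\Gamma)\big((1-\cN_b/N)_+^{1/2}-1\big)+{\rm h.c.}
\]
On $\Pi\mathcal G_0$ we have $D_3=N^{-1/2}(a^*\Sigma+\Sigma^*a)$ with $\Sigma=\sum_j(q\Gamma q)_j$. By \eqref{eq:q} and \eqref{eq:aO}, $\norm\Sigma_{m+2\to m}\le C\norm\Gamma$. Using also $|(1-x)_+^{1/2}-1|\le\min\{x,\sqrt x\}$, we get
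\begin{align}\label{eq:D}
\norm{D_3}_{m+3\to m}+\norm{D_4}_{m+3\to m}\le CN^{-1/2}\norm\Gamma,\qquad\norm{D_4}_{m+4\to m}\le CN^{-1}\norm\Gamma .
\end{align}

The generator $X^{\rm B}(g(t))$ is bounded by $C_\Lambda\cM$ and changes $\cM$ by at most two. Its Dyson series converges for short times on vectors with finitely many excitations. As in Lemma \ref{lem:generator}, it defines a unitary propagator $U^{\rm B}(t,s)$ on $\mathcal G_0$ that is bounded and strongly continuous in each norm $\norm\cdot_m$. This is the evolution of \eqref{eq:Bog} in the interaction picture, that is,
\begin{align}\label{eq:UBdef}
\mathbb U^\Lambda(t)=\Big(\bigoplus_{l\ge0}u(t)^{\otimes l}\otimes e^{-it\cN}\Big)U^{\rm B}(t,0).
\end{align}
The difference $Q=U-U^{\rm B}$ satisfies
\begin{align}\label{eq:Q}
Q(t,s)=-i\int_s^tU(t,r)D(g(r))U^{\rm B}(r,s)\,dr .
\end{align}
Hence $\norm{Q(t,s)}_{3\to0}\le C_{\Lambda,t_*}N^{-1/2}|t-s|$, and $U\to U^{\rm B}$ strongly as $N\to\infty$ at fixed $\Lambda$. In the next three steps we assume $\tau=\tau_{s,t}\le\varepsilon_3$. Lower semicontinuity, \eqref{eq:keyU} and duality then give
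\begin{align}\label{eq:UB}
\norm{U^{\rm B}(t,s)}_{m\to m}\le C\qquad(|m|\le3).
\end{align}

\noindent\textbf{Increments of $U^{\rm B}$.} We claim that
\begin{align}\label{eq:UB-inc}
\norm{U^{\rm B}(t,s)-1}_{3\to1}\le K\tau
\end{align}
for a universal $K\ge1$. We use the same induction as in Section \ref{sec:key}. The bound holds on sufficiently short intervals because $\Lambda<\infty$. Suppose it holds on intervals of length at most $|t-s|/2$. For $\norm\xi_3=1$, take $f(r',r)=-iX^{\rm B}(g(r))U^{\rm B}(r',s)\xi$. Then
\[
\delta_If=-iX^{\rm B}(\Gamma_I)(U^{\rm B}_I-1)U^{\rm B}(r_0,s)\xi,\qquad\norm{\delta_If}_{-1}\le CK\tau_I^2 .
\]
By \eqref{eq:sew2} with $m=1$ and $l=2$, and by \eqref{eq:UB}, the left side of \eqref{eq:UB-inc} is at most $C(1+\sqrt K)\tau$, with $C$ independent of $K$. This closes the induction for large $K$. By duality, \eqref{eq:UB-inc} also holds in the norm $\norm\cdot_{-1\to-3}$.

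\medskip
\noindent\textbf{The cubic term.} For $U=U(t,s)$ we have, on $\cH$,
\[
[\Sigma,U]=\sum_j[(q\Gamma)_j,U]\,q_j+\sum_jq_j\Gamma_j[q_j,U].
\]
We apply \eqref{eq:keyO} to the commutators, and the two bounds in \eqref{eq:q} to the two sums. This gives $\norm{[\Sigma,U]}_{m+2\to m}\le C\tau\norm\Gamma$ for $m=0,1$. The same argument applies to $\Sigma^*$. Combining this with \eqref{eq:keya} and the Leibniz rule, we obtain
\begin{align}\label{eq:cubic}
\norm{[D_3(\Gamma),U(t,s)]}_{3\to0}\le CN^{-1/2}\tau\norm\Gamma .
\end{align}
The commutator vanishes on $(1-\Pi)\mathcal G_0$, so this bound holds on all of $\mathcal G_0$.

\medskip
\noindent\textbf{The difference of the propagators.} A third induction shows that
\begin{align}\label{eq:Q-bound}
\norm{Q(t,s)}_{3\to0}\le KN^{-1/2}\tau
\end{align}
for a new universal $K\ge1$. On sufficiently short intervals this follows from \eqref{eq:Q}. Suppose it holds on intervals of length at most $|t-s|/2$. Since $Q(r,r')^*=Q(r',r)$, it then holds there also in the norm $\norm\cdot_{0\to-3}$. The dyadic expansion of \eqref{eq:Q} reads
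\begin{align}\label{eq:Q-exp}
Q(t,s)=-iU(t,s)D(\Gamma_{s,t})-i\sum_IU(t,r_1)\big(D(\Gamma_I)U_I^{\rm B}-U_ID(\Gamma_I)\big)U^{\rm B}(r_0,s).
\end{align}
With $Q_I=U_I-U_I^{\rm B}$ and the argument $\Gamma_I$ omitted,
\[
DU_I^{\rm B}-U_ID=[D_3,U_I]+\Big([D_4,U_I^{\rm B}-1]-D_3Q_I-Q_ID_4\Big).
\]
By \eqref{eq:cubic}, the first term is at most $CN^{-1/2}\tau_I^2$ in the norm $\norm\cdot_{3\to0}$. By \eqref{eq:D}, \eqref{eq:UB-inc} and the induction hypothesis, the term in parentheses is at most $CKN^{-1}\tau_I^2$ in the norm $\norm\cdot_{3\to-3}$. Also $\norm{Q(t,s)}_{3\to3}\le C$ by \eqref{eq:keyU} and \eqref{eq:UB}. Thus \eqref{eq:sew2} with $m=0$ and $l=3$ gives
\[
\norm{Q(t,s)}_{3\to0}\le C(1+\sqrt K)N^{-1/2}\tau,
\]
with $C$ independent of $K$. This proves \eqref{eq:Q-bound}. The same bounds on the sum in \eqref{eq:Q-exp} show that
\begin{align}\label{eq:Q-first}
\norm{Q(t,s)+iU(t,s)D(\Gamma_{s,t})}_{3\to-3}\le CN^{-1/2}\tau^2 .
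\end{align}

\noindent\textbf{Conclusion.} Let $t\ne0$ be arbitrary and take $t_*=|t|$. Split $[0,t]$ at points $t_i$ into at most $1+C\theta(t)$ intervals with $\tau_{t_i,t_{i+1}}\le\varepsilon_3$. Since
\[
Q(t,0)=\sum_iU(t,t_{i+1})Q(t_{i+1},t_i)U^{\rm B}(t_i,0),
\]
the bounds \eqref{eq:UB} and \eqref{eq:Q-bound} imply
\begin{align}\label{eq:Q-global}
\norm{U^\Lambda(t,0)-U^{{\rm B},\Lambda}(t,0)}_{3\to0}\le Ce^{C\theta(t)}N^{-1/2}
\end{align}
for all $N$ and all large $\Lambda$. Together with \eqref{eq:strong} this gives
\[
\limsup_{\Lambda,\Lambda'\to\infty}\norm{(U^{{\rm B},\Lambda}(t,0)-U^{{\rm B},\Lambda'}(t,0))\chi}\le Ce^{C\theta(t)}N^{-1/2}\norm\chi_3 .
\]
The left side does not depend on $N$, so it vanishes whenever $\norm\chi_3<\infty$. Hence $U^{{\rm B},\Lambda}(t,0)$ converges strongly to an isometry on $\mathcal G_0$, and \eqref{eq:Q-global} holds for $\Lambda=\infty$. The convergence of $\mathbb U^\Lambda(t)$ now follows from \eqref{eq:UBdef} and Lemma \ref{lem:classical}. Finally,
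\begin{align}\label{eq:undo}
e^{-itH_N^{\rm F}}J_0\chi-J_t\mathbb U(t)\chi=\cT^\infty_t\,\Pi\,Q^\infty(t,0)\chi,
\end{align}
which proves \eqref{eq:norm}. \hfill$\square$

\subsection{Proof of Proposition \ref{prop:sharp}}\label{sec:sharp}

Take $t_*=1$. In this section the error terms may depend on $\psi,\varphi,\phi$, but not on $N$ or $\Lambda$.

Let $\phi\in\fh$ be normalized. We let $\Lambda\to\infty$ in \eqref{eq:Plancherel} and rescale $\varrho$ by $|t|^{-1/2}$. With $\Theta_t=\varrho^2-2|t|^{1/2}\varrho\,P\cdot\omega+|t|$, this gives
\[
|t|^{-3/2}\lim_{\Lambda\to\infty}\norm{\Gamma^0_{0,t}\phi}^2=\int d^3P\,|\widehat\phi(P)|^2\int_{\mathbb S^2}d\omega\int_0^\infty d\varrho\,\frac{2(1-\cos\Theta_t)}{\Theta_t^2}.
\]
We use dominated convergence first in $(\omega,\varrho)$ at fixed $P$, and then in $P$, where the proof of \eqref{eq:free} supplies a uniform bound. The result is
\begin{align}\label{eq:kappa}
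\lim_{t\to0}|t|^{-3/2}\lim_{\Lambda\to\infty}\norm{\Gamma^0_{0,t}\phi}^2=8\pi\int_0^\infty\frac{1-\cos\varrho^2}{\varrho^4}\,d\varrho=\frac{32\pi}3\int_0^\infty\cos\varrho^2\,d\varrho=\kappa .
\end{align}
By \eqref{eq:Sobolev} and H\"older's inequality,
\[
\norm{\scp\psi{\Gamma^0_{0,t}\phi}}\le C|t|^{3/4}\norm{e^{ir\Delta}\psi}_{L^8([0,t];L^{12/5})}\norm{e^{ir\Delta}\phi}_{L^8([0,t];L^{12/5})}=o(|t|^{3/4}),
\]
since the two norms are finite by \eqref{eq:Strichartz} and shrink to zero with the interval. This also holds with $\psi$ in place of $\phi$. Together with \eqref{eq:Gamma-exp} and $v(0)=1$, it shows that
\begin{align}\label{eq:qGamma}
\norm{q\Gamma_{0,t}\phi}=\norm{\Gamma^0_{0,t}\phi}+o(|t|^{3/4}).
\end{align}

For (i), let $\xi=\psi^{\otimes N}\otimes\Omega$, and let $A=a$ or $A=\sqrt Nq_1$. Then $A\xi=0$. By \eqref{eq:algebra}, the vector $[A,X(\Gamma_{0,t})]\xi$ equals $S(\Gamma_{0,t})\xi$ in the first case and $a^*(q\Gamma_{0,t})_1\xi$ in the second. Both have norm $\norm{q\Gamma_{0,t}\psi}$, because $p\Gamma_{0,t}p=0$. Hence \eqref{eq:first-order} gives
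\[
\norm{AU(t,0)\xi}=\norm{q\Gamma_{0,t}\psi}+O(|t|^{3/2}).
\]
The vectors $U^\Lambda(t,0)\xi$ are bounded in $\cH_2$ and converge in $\cH$, so they converge in $\cH_1$. Thus the left side tends to $(N\beta^b(t))^{1/2}$ or $(N\beta^a(t))^{1/2}$, respectively, as $\Lambda\to\infty$. The claim follows from \eqref{eq:kappa}, \eqref{eq:qGamma} and \eqref{eq:compare}.

For (ii), note that $\Pi$ commutes with $U$ and $\cM$. By \eqref{eq:Q-first}, and by \eqref{eq:keyU} for $U(0,t)$,
\[
\norm{\Pi Q(t,0)\chi}\ge\norm{\Pi Q(t,0)\chi}_{-3}\ge c\norm{\Pi D(\Gamma_{0,t})\chi}_{-3}-O(N^{-1/2}|t|^{3/2}).
\]
The operator $D_4$ changes $\cN_b$ by one, while $D_3$ preserves it. Hence the component of $D(\Gamma_{0,t})\chi$ with $\cN_b=\cN=1$ is $D_3(\Gamma_{0,t})\chi$, whose norm is $N^{-1/2}\norm{q\Gamma_{0,t}\phi}$. Letting $\Lambda\to\infty$ and using \eqref{eq:kappa}, \eqref{eq:qGamma} and \eqref{eq:undo} completes the proof. \hfill$\square$

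\appendix

\section{Auxiliary bounds}\label{app}

Here we prove Proposition \ref{prop:LP} together with the following lemma. The passage from local to global solutions follows the scheme of Colliander, Holmer and Tzirakis \cite{CHT}; compare also \cite{G}.

\begin{lemma}\label{lem:classical}
Proposition \ref{prop:LP} holds for every cutoff $\Lambda\in(0,\infty]$, with constants independent of $\Lambda$. The operator $-\Delta+\Phi_t^\Lambda$ generates a unitary evolution $u^\Lambda(t)$. If $1+\norm{\varphi_s^\Lambda}\le R$, then $v^\Lambda(t)=e^{-it\Delta}u^\Lambda(t)$ satisfies
\begin{align}\label{eq:v}
\norm{v^\Lambda(t)-v^\Lambda(s)}\le CR|t-s|^{3/4}\qquad\text{for }|t-s|\le cR^{-4/3}.
\end{align}
As $\Lambda\to\infty$, the quantities $\psi_t^\Lambda$, $\varphi_t^\Lambda$, $u^\Lambda(t)$ and $\mu^\Lambda(t)$ converge in norm to their counterparts without cutoff, locally uniformly in $t$.
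\end{lemma}

\begin{proof}
Let $\Phi^\Lambda[\varphi]$ be the potential associated with $\varphi$ by \eqref{eq:Phi}. The Sobolev inequality $\norm F_{L^6}\le C\norm{\nabla F}_{L^2}$ and its dual give, uniformly in $\Lambda\le\infty$,
\begin{align}\label{eq:Sobolev}
\norm{\Phi^\Lambda[\varphi]}_{L^6}\le C\norm\varphi,\qquad\norm{\scp{\phi'}{G^\Lambda\phi}}\le C\norm{\phi'}_{L^{12/5}}\norm\phi_{L^{12/5}}.
\end{align}
Let $J$ be an interval of length $h$ with endpoint $s$, and let $\mathcal S=C(J;L^2)\cap L^8(J;L^{12/5})$. The Strichartz estimates \cite{KT} for the admissible pairs $(\infty,2)$ and $(8,12/5)$ state that
\begin{align}\label{eq:Strichartz}
\norm{e^{i(t-s)\Delta}\phi}_{\mathcal S}\le C_{\rm S}\norm\phi,\qquad\Big\|\int_s^te^{i(t-r)\Delta}F_r\,dr\Big\|_{\mathcal S}\le C_{\rm S}\norm F_{L^{8/7}(J;L^{12/7})}.
\end{align}
With H\"older's inequality we obtain, for arbitrary paths $\phi,\phi'\in\mathcal S$ and $\varphi\in C(J;L^2)$,
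\begin{align}
\Big\|\int_s^te^{i(t-r)\Delta}\Phi^\Lambda[\varphi_r]\phi_r\,dr\Big\|_{\mathcal S}&\le Ch^{3/4}\sup_J\norm{\varphi_r}\,\norm\phi_{\mathcal S},\label{eq:bil1}\\
\int_J\norm{\scp{\phi'_r}{G^\Lambda\phi_r}}\,dr&\le Ch^{3/4}\norm{\phi'}_{\mathcal S}\norm\phi_{\mathcal S}.\label{eq:bil2}
\end{align}

Suppose that $\norm{\psi_s}=1$, $1+\norm{\varphi_s}\le R$ and $h\le cR^{-4/3}$. For small $c$, these bounds show that the Duhamel map of \eqref{eq:LP} is a contraction, with constant at most $1/2$, on the set
\[
\big\{(\psi,\varphi)\in\mathcal S\times C(J;L^2):\ \norm\psi_{\mathcal S}\le2C_{\rm S},\ \sup\nolimits_J\norm{\varphi_r}\le R\big\}.
\]
This gives local existence. The same bounds, applied to the difference of two solutions on short intervals, give uniqueness. By \eqref{eq:bil1}, the linear equation with potential $\Phi_t^\Lambda$ and datum $\phi$ at time $s$ has a unique solution in $\mathcal S$, of norm at most $2C_{\rm S}\norm\phi$. For $\Lambda<\infty$ the potential is real and bounded, so this evolution is unitary.

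Evaluated at a fixed pair $(\psi,\varphi)$, the Duhamel maps converge as $\Lambda\to\infty$. Indeed, $\sup_J\norm{\mathbf 1_{|k|>\Lambda}\varphi_r}\to0$ by compactness, and $\int_J\norm{\mathbf 1_{|k|>\Lambda}\sigma_r}\,dr\to0$ by dominated convergence. Since the contraction is uniform, the fixed points converge whenever the data at time $s$ do. By \eqref{eq:bil1} the linear evolutions then converge in operator norm, and by \eqref{eq:bil2} the increments of $\mu^\Lambda$ converge. In particular, the evolution is unitary for $\Lambda=\infty$ as well, and $\norm{\psi_t}=1$. The bound \eqref{eq:v} follows from Duhamel's formula and \eqref{eq:bil1}.

By \eqref{eq:bil2}, $\norm{e^{it}\varphi_t-e^{is}\varphi_s}\le Ch^{3/4}$ on $J$. Suppose the solution exists on $[0,t]$, and let $R_t=\sup_{[0,t]}(1+\norm{\varphi_r})$. Splitting $[0,t]$ into intervals of length at most $cR_t^{-4/3}$ gives
\[
R_t\le1+\norm\varphi+C\big(|t|^{3/4}+R_t^{1/3}|t|\big),\qquad\text{and hence}\qquad R_t\le C\big(1+\norm\varphi+|t|^{3/2}\big).
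\]
This proves global existence and \eqref{eq:theta1}. It also shows that the local convergence can be iterated up to any finite time.

Finally, let $\psi\in H^1$ and $\Lambda<\infty$. The potential is then $C^1$ in time with values in $W^{2,\infty}(\R^3)$. So $\psi_t^\Lambda$ stays in $H^1$, and the energy
\[
\mathcal E=\norm{\nabla\psi^\Lambda_t}^2+\norm{\varphi^\Lambda_t}^2+2\Re\scp{\varphi^\Lambda_t}{\sigma^\Lambda_t}
\]
is conserved. By \eqref{eq:Sobolev} and interpolation, $\norm{\sigma^\Lambda_t}\le C\norm{\nabla\psi^\Lambda_t}^{1/2}$. The last term of $\mathcal E$ is therefore bounded in absolute value by half the sum of the first two, plus a constant. It follows that $\norm{\varphi^\Lambda_t}\le C(1+\norm\varphi+\norm{\nabla\psi})$ for all $t$. Letting $\Lambda\to\infty$ gives \eqref{eq:theta2}.
\end{proof}

\end{document}
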